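# Dispersion of Non-Gaussian Autoregressive Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the second-order rate of fixed-length lossy compression, under mean-squared error, for autoregressive sources whose innovations need not be Gaussian. The source may be stable, have unit roots or grow exponentially, and its memory may be infinite. The innovations need a regular density and a logarithmic moment, and their variance may be infinite. If the coefficients satisfy $\sum_k ka_k^2<\infty$, then at every distortion $d$ below the level where the rate-distortion function becomes flat,
$$R(n,d,\epsilon)=\mathbb R(d)+\sqrt{\mathbb V(d)/n}\;Q^{-1}(\epsilon)+o(1/\sqrt n),$$
where $\mathbb V(d)$ is the limiting normalized variance of the $n$-letter $d$-tilted information. The expansion holds at all but countably many $d$ when $\sum_k k^sa_k^2<\infty$ for some $s>1/2$, and it can fail for every $s<1/2$. Rate and dispersion depend on the filter only through its magnitude response, so an explosive source has the dispersion of its stable reflection. Earlier dispersion theorems for autoregressive sources were confined to Gaussian innovations, for which a rotation makes the coordinates independent. Our proofs use neither such a rotation nor a formula for the optimal test channel.

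## I. Introduction

Shannon [1] identified the least rate at which a memoryless source can be reproduced within a given distortion. For a source with memory, the rate-distortion function (RDF) is a limit of $n$-letter optimizations and can seldom be evaluated. The main exception is the Gaussian source under mean-squared error, which is solved by reverse water-filling [2]. Gray [3] treated Gaussian autoregressive sources that need not be stationary. Hashimoto and Arimoto [4] showed that each unstable root adds its log-modulus to the rate; see also [5], [6]. Sahai and Mitter [7] studied this additive term for first-order sources with more general driving noise. For non-Gaussian models, such as the Laplace–Markov source of predictive coding [8], one generally has only bounds and numerical approximations.

At finite blocklength, an additional rate is needed. For i.i.d. sources, Kontoyiannis [9] found its fluctuations under variable-length coding. Ingber and Kochman [10] and Kostina and Verdú [11] proved the fixed-length approximation
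$$R(n,d,\epsilon)\approx\mathbb R(d)+\sqrt{\mathbb V(d)/n}\;Q^{-1}(\epsilon),\tag{1}$$
and Tan [12] recently studied the next term. Tian and Kostina [13], [14] proved (1) for the Gauss–Markov source. Taşçı and Kostina [15] proved it for Gaussian autoregressive sources with $\sum_k k|a_k|<\infty$, and noted that it is not known for which sources the operational and informational dispersions agree.

Much less is known without Gaussianity. Kostina [16] related dispersion to varentropy when the Shannon lower bound is tight or nearly so. Krishnamachari [17] proved that the informational dispersion of the binary symmetric Markov source converges wherever its RDF is differentiable. He gave a converse at low distortion and left achievability open. We know of no dispersion theorem for a non-Gaussian autoregressive source.

This paper proves (1) for such sources, with no stability assumption, and locates the critical decay exponent of the coefficients. The optimal reproduction distribution is unknown here, and the tilted information is not a sum of independent terms. Three arguments overcome this.

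The first concerns the tilted information. Csiszár's optimality condition [18] was used in [9], [19] to compare codes pointwise. We apply it to translates of the optimal reproduction distribution. This shows that the optimal error is sub-Gaussian, that each innovation has bounded influence, and that cutting a block is cheap, even for an explosive source. A central limit theorem follows.

The second is a code that meets the distortion threshold. We do not know that the distortion of the optimal test channel concentrates. We therefore encode geometrically shrinking blocks with error feedback, as in predictive coding, and steer the running distortion by varying the slope.

The third shows that the RDF has no corners. A corner would force two conditionally independent reproductions to have nearly equal distortion on every interval. We show that this is incompatible with the freedom to perturb one source sample. The idea is related to work on bounded fluctuations in one-dimensional particle systems [20].

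Section II gives the definitions and Section III the results. Sections IV and V prove the converse and achievability parts, and the appendices contain the remaining proofs.

We write $|\cdot|$ for the Euclidean norm, $\mathbf 1_k$ for the $k$th unit vector, $\|U\|_r$ for the $L^r$ norm of a random variable, and $\bar U=U-\mathbb EU$. The function $Q$ is the standard normal tail, and logarithms are natural. Constants $C$ may change from line to line and never depend on $n$.

## II. Problem Setup

### A. Operational Definitions

Let $Z_1,Z_2,\dots$ be i.i.d. with density $p$ and variance $\sigma^2\in(0,\infty]$. Given real coefficients $a_0=1,a_1,a_2,\dots$, the source is
$$\sum_{k\ge0}a_kX_{i-k}=Z_i\quad(i\ge1),\qquad X_i=0\quad(i\le0).\tag{2}$$
For blocks $X,Z\in\mathbb R^n$, this reads $\mathsf A_nX=Z$, where $\mathsf A_n=(a_{i-j})$ is lower triangular. The lemmas below hold for any $a_0>0$.

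**Definition 1.** An $(n,M,d,\epsilon)$ code is a set $\mathcal C$ of at most $M$ points of $\mathbb R^n$ with $\mathbb P[\min_{y\in\mathcal C}|X-y|^2>nd]\le\epsilon$. The least value of $(\log M)/n$ for which one exists is $R(n,d,\epsilon)$.

Put $A(\zeta)=\sum_ka_k\zeta^k$, $g(\omega)=|A(\mathrm e^{\mathrm i\omega})|^2$, and
$$R_{\min}=\frac1{4\pi}\int_{-\pi}^{\pi}\log g(\omega)\,d\omega,\qquad d_{\rm flat}=\frac{\sigma^2}{2\pi}\int_{-\pi}^{\pi}\frac{d\omega}{g(\omega)}\in(0,\infty].$$

### B. Informational Definitions

The $n$th-order RDF is $\mathbb R_n(d)=\frac1n\inf\{I(X;Y):\mathbb E|X-Y|^2\le nd\}$. We represent a reproduction $y$ by $w=\mathsf A_ny$, so that its error is
$$e=x-y=\mathsf A_n^{-1}(z-w).$$
For a positive definite quadratic form $q$ and a distribution $P_W$, let
$$J_W(z)=-\log\mathbb E\exp\big(-q(\mathsf A_n^{-1}(z-W))\big)\ge0 .$$
The Gibbs variational principle gives
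$$F(q)\triangleq\inf_{P_{Y|X}}\{I(X;Y)+\mathbb E\,q(X-Y)\}=\inf_{P_W}\mathbb E J_W(Z).\tag{3}$$
By Lemma 1 below, the last infimum is attained. Let $\jmath$ be the minimizing function and $P_{Y^*}$ the corresponding law of $\mathsf A_n^{-1}W$. The *optimal pair* $(X,Y)$ has the kernel $\exp(\jmath(\mathsf A_nx)-q(x-y))P_{Y^*}(dy)$.

For $q=\lambda|\cdot|^2$, write $\jmath_{n,\lambda}$ for $\jmath$ and $\Phi_n(\lambda)$ for $F(q)$. The function $\Phi_n$ is concave and nondecreasing, and
$$\mathbb R_n(d)=\sup_{\lambda>0}\{\Phi_n(\lambda)/n-\lambda d\}.\tag{4}$$
If $\lambda_n$ attains this supremum, then $\jmath_{n,\lambda_n}(Z)-\lambda_nnd$ is the $d$-tilted information of [11], and we set
$$\mathbb V_n(d)=\tfrac1n\operatorname{Var}[\jmath_{n,\lambda_n}(Z)].$$
The limits of $\mathbb R_n(d)$ and $\mathbb V_n(d)$ are denoted by $\mathbb R(d)$ and $\mathbb V(d)$.

### C. Operational Fundamental Limits

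The operational dispersion is
$$V(d)=\lim_{\epsilon\to0}\lim_{n\to\infty}n\left(\frac{R(n,d,\epsilon)-\mathbb R(d)}{Q^{-1}(\epsilon)}\right)^2 .$$
We ask whether $V(d)$ and $\mathbb V(d)$ exist and are equal.

## III. Main Results

We make three assumptions.

(i) The density $p$ is positive and absolutely continuous, its score $\psi=p'/p$ satisfies $\mathbb E\psi(Z_1)^2<\infty$, and for some $K_0$,
$$\mathbb E\log\frac{p(Z_1)}{p(Z_1+u)}\le K_0u^2\qquad\text{for all }u\in\mathbb R.$$

(ii) $\mathbb E\log^4(1+|Z_1|)<\infty$.

(iii) $\sum_kk^sa_k^2<\infty$ for some $s\in(1/2,1]$.

Call $d\in(0,d_{\rm flat})$ *regular* if the RDF is differentiable at $d$. By convexity, all but countably many $d$ in this interval are regular.

**Theorem 1 (Gaussian approximation).** *Under (i)–(iii), $\mathbb R(d)$ exists and is finite for all $d>0$. At every regular $d$, the limit $\mathbb V(d)$ exists and is finite, and for every $\epsilon\in(0,1)$,*
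$$R(n,d,\epsilon)=\mathbb R(d)+\sqrt{\frac{\mathbb V(d)}n}\,Q^{-1}(\epsilon)+o\Big(\frac1{\sqrt n}\Big).\tag{5}$$
*In particular $V(d)=\mathbb V(d)$. If (iii) holds with $s=1$, then every $d\in(0,d_{\rm flat})$ is regular.*

*Remarks on assumptions:* Conditions (i) and (ii) hold for Gaussian, Laplace, logistic and Student densities, including the Cauchy density. They also hold for any law satisfying (ii) after convolution with a Gaussian. Nothing is assumed about the zeros of $A$.

The case $s=1$ contains all finite-order models, all invertible ARMA models and all filters considered in [15]. It also contains the long-memory filters $(1-\zeta)^\alpha$ with $0<\alpha<1$, for which $\sum_kk|a_k|=\infty$.

### A. Nonstationary Sources

Let $\tilde A$ be the minimum-phase (outer) filter with $|\tilde A|^2=g$ on the unit circle and $\tilde a_0=\exp(R_{\min})$. A tilde marks quantities of the source (2) with filter $\tilde A$ and the same innovations.

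**Theorem 2.** *Under (i)–(iii), $\mathbb R(d)=\tilde{\mathbb R}(d)+R_{\min}$ for all $d>0$, and $\mathbb V(d)=\tilde{\mathbb V}(d)$ for all regular $d$. For $d\ge d_{\rm flat}$, $\mathbb R(d)=R_{\min}$.*

The rate identity extends that of [4], [5] to non-Gaussian innovations. For example, if $\alpha>1$, the source $X_i=\alpha X_{i-1}+Z_i$ needs $\log\alpha$ more nats per symbol than $X_i=(X_{i-1}+Z_i)/\alpha$, and the two dispersions are equal. The proof is in Appendix C.

### B. Evaluating the Dispersion

**Corollary 1.** *Assume (i)–(iii), and let $d$ be regular.*

*(a) As $d\to0$, $\mathbb V(d)\to\operatorname{Var}[\log p(Z_1)]$.*

*(b) If $Z_1$ has an independent $\mathcal N(0,\sigma_0^2)$ summand and $d\sup g<\sigma_0^2$, then $\mathbb R(d)=h(Z_1)-\frac12\log(2\pi\mathrm ed)$ and $\mathbb V(d)=\operatorname{Var}[\log p(Z_1)]$.*

*(c) If $\sigma^2$ and $I_0=\mathbb E(1+Z_1\psi(Z_1))^2$ are finite, then $\mathbb V(d)\ge4d^2\,\mathbb R'(d)^2/I_0>0$.*

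Thus Laplace innovations have low-distortion dispersion $1$, twice the Gaussian value, whatever the filter. Parts (a) and (b) are counterparts of results in [3], [16]. The bound in (c) is an equality for the i.i.d. Gaussian source. The proof is in Appendix E.

### C. Sharpness of the Memory Condition

**Theorem 3.** *For every $s\in(0,1/2)$ there is a stable source (2) with standard Gaussian innovations and $\sum_kk^sa_k^2<\infty$ such that, for all $d\in(1,5/4)$ and $\epsilon\in(0,1)$,*
$$\liminf_{n\to\infty}\sqrt n\,\big(R(n,d,\epsilon)-\mathbb R(d)\big)=-\infty .$$

The proof is in Appendix F.

### D. Discussion

We give no closed form for $\mathbb V(d)$ in general, but Lemmas 2 and 3 approximate both terms of (5) by finite-block quantities with polynomially small error. In particular, $0\le\mathbb R(d)-\mathbb R_n(d)\le Cn^{-s}$ for $d<d_{\rm flat}$.

Our remainder is weaker than the $O(\log n/n)$ obtained in [15] for Gaussian innovations. Discrete or bounded innovations, and the endpoint $s=1/2$, are not covered.

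## IV. Converse

Two elementary facts will be used repeatedly. First,
$$\mathbb E\exp(-U)\le1\quad\Longrightarrow\quad\mathbb EU\ge0\ \text{ and }\ \mathbb E|U|\le\mathbb EU+\min\{2,\,3\sqrt{\mathbb EU}\}.\tag{6}$$
This is a Pinsker-type inequality [21]. It follows from $U_-\le\exp(-U)$ and $U_-^2/2\le\exp(-U)-1+U$. Second, by Hölder's inequality,
$$\|U\|_2\le\|U\|_1^{1/3}\|U\|_4^{2/3}.\tag{7}$$

**Lemma 1.** *The last infimum in (3) is attained, the minimizing function $\jmath$ is unique, and the following hold.*

*(a) For all $w$, $\ \mathbb E\exp\big(\jmath(Z)-q(\mathsf A_n^{-1}(Z-w))\big)\le1$. Hence $\mathbb E\exp(\jmath(Z)-J_W(Z))\le1$ for all $P_W$.*

*(b) For all $v\in\mathbb R^n$, $\ \mathbb E\jmath(Z+v)\le F(q)+K_0|v|^2$.*

*(c) $\|\bar\jmath(Z)\|_4\le C\sqrt n$, where $C$ depends only on $p$.*

*(d) If $q=\lambda|\cdot|^2$, the error of the optimal pair satisfies $\mathbb E[\exp\langle u,e\rangle\mid Y]\le\exp(|u|^2/4\lambda)$ for all $u$. Hence $\mathbb E[e\mid Y]=0$ and $\mathbb Eee^\top\preceq\mathsf I/2\lambda$.*

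*Proof.* See Appendix A. ∎

Using the optimal pair for slope $\lambda$ at another slope $\mu$ gives
$$\Phi_n(\mu)\le\Phi_n(\lambda)+(\mu-\lambda)\mathbb E|e|^2,\qquad\mathbb E|e|^2\le n/2\lambda.\tag{8}$$
Also, suppose countably many words $w$ have lengths with $\sum_w\exp(-\ell(w))\le1$. Summing Lemma 1(a) over the words gives
$$\mathbb E\exp\Big(\jmath_{n,\lambda}(Z)-\inf_w\big\{\ell(w)+\lambda|\mathsf A_n^{-1}(Z-w)|^2\big\}\Big)\le1.\tag{9}$$

Let $\mathsf H_m=(a_{m+i-j})_{i\ge1,\,1\le j\le m}$. This matrix carries the errors in a block of length $m$ into later equations of (2). Its squared Frobenius norm is
$$c_m=\sum_k\min(k,m)\,a_k^2\le Cm^{1-s}.$$

**Lemma 2.** *Split $Z=(Z',Z'')$ and $e=\mathsf A_n^{-1}(Z-w)=(e',e'')$ after $m$ coordinates. For all $w$ and $\mu',\mu''>0$,*
$$\mathbb E\exp\big(\jmath_{m,\mu'}(Z')+\jmath_{n-m,\mu''}(Z'')-\mu'|e'|^2-\mu''|e''|^2\big)\le1.\tag{10}$$
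*Moreover, $0\le\Phi_n(\lambda)-\Phi_m(\lambda)-\Phi_{n-m}(\lambda)\le K_0c_m/2\lambda$. The limit $\Phi(\lambda)=\lim_n\Phi_n(\lambda)/n$ exists, and*
$$0\le n\Phi(\lambda)-\Phi_n(\lambda)\le Cn^{1-s}/\lambda.\tag{11}$$

**Lemma 3.** *Let $\gamma=(2s-1)/6$ and $\nu_n(\lambda)=\operatorname{Var}[\jmath_{n,\lambda}(Z)]/n$. The limit $\nu(\lambda)=\lim_n\nu_n(\lambda)$ exists, and $\bar\jmath_{n,\lambda}(Z)/\sqrt n$ converges in law to $\mathcal N(0,\nu(\lambda))$. For each $\lambda_0>0$, uniformly in $\lambda,\mu\ge\lambda_0$,*
$$\big|\sqrt{\nu_n(\lambda)}-\sqrt{\nu(\lambda)}\big|\le Cn^{-\gamma},\tag{12}$$
$$\|\bar\jmath_{n,\lambda}(Z)-\bar\jmath_{n,\mu}(Z)\|_2\le C\sqrt n\,\big(|\lambda-\mu|^\gamma+n^{-\gamma/2}\big).\tag{13}$$

*Proof of Lemmas 2 and 3.* See Appendix B. ∎

By (4) and (11), $\mathbb R_n(d)\le\mathbb R(d)$ and
$$\mathbb R(d)=\lim_n\mathbb R_n(d)=\sup_{\lambda>0}\{\Phi(\lambda)-\lambda d\}.\tag{14}$$
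This is finite because, by (8), the slopes of $\Phi$ at $\lambda$ are at most $1/2\lambda$.

**Lemma 4.** *For $0<d<d_{\rm flat}$, the maximizers in (14) form a nonempty compact interval in $(0,\infty)$. If $s=1$, this interval is a single point.*

*Proof.* See Appendix D. ∎

The maximizers are the negatives of the subgradients of the RDF at $d$. So $d$ is regular exactly when the maximizer is unique, and Lemma 4 gives the last assertion of Theorem 1.

*Proof of the converse part of Theorem 1.* Let $d$ be regular, with maximizer $\lambda$. The concave functions $\Phi_n/n$ converge to $\Phi$, so $\lambda_n\to\lambda$. By (12) and (13), $\nu_n$ converges locally uniformly to the continuous function $\nu$. Hence $\mathbb V(d)$ exists and equals $\nu(\lambda)$.

Apply (9) to an $(n,M,d,\epsilon)$ code, with $\ell\equiv\log M$. Markov's inequality gives the bound of [11],
$$\epsilon\ge\mathbb P\big[\jmath_{n,\lambda}(Z)-\lambda nd\ge\log M+\log n\big]-1/n.$$
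By (11), the mean of $\jmath_{n,\lambda}(Z)-\lambda nd$ is $n\mathbb R(d)+o(\sqrt n)$. Fix $\delta>0$. If
$$\log M\le n\mathbb R(d)+\sqrt{n\mathbb V(d)}\,Q^{-1}(\epsilon)-\delta\sqrt n,$$
then by Lemma 3 the right side of the bound exceeds $\epsilon$ for large $n$. This proves the lower bound in (5), including when $\mathbb V(d)=0$. ∎

## V. Achievability

Keep $d$ and $\lambda$ as above, and let $n$ be large. We cut $\{1,\dots,n\}$ into $r=O(\log n)$ consecutive blocks of deterministic lengths $m_j$. The encoder chooses a word $w^{(j)}$ for each block in turn, and the decoder outputs $\mathsf A_n^{-1}(w^{(1)},\dots,w^{(r)})$. The error on block $j$ is
$$e^{(j)}=\mathsf A_{m_j}^{-1}\big(Z^{(j)}-v^{(j)}-w^{(j)}\big).$$
Here $v^{(j)}$ is the restriction to block $j$ of $\sum_{i<j}\mathsf H_{m_i}e^{(i)}$, with the $i$th term placed immediately after block $i$. The shift $v^{(j)}$ is independent of $Z^{(j)}$, and the decoder need not know it.

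To keep the shifts small, we charge each block the penalty $\chi(e)=(\log n)^3|\mathsf H_me|^2$. By the Cauchy–Schwarz inequality,
$$\sum_j|v^{(j)}|^2\le\frac r{(\log n)^3}\sum_j\chi(e^{(j)}).\tag{15}$$

Consider one block of length $m$, with innovations $Z$ and a fixed shift $v$. For a word $w$ of length $\ell(w)\ge0$, put
$$e=\mathsf A_m^{-1}(Z-v-w),\qquad L=\ell(w)+\chi(e),\qquad\rho=|e|^2,$$
and define $T(\mu)=\min_w\{L+\mu\rho\}$.

**Lemma 5.** *There is a random countable codebook, not depending on $v$, with $\sum_w\exp(-\ell(w))\le1$ and*
$$\mathbb E|T(\mu)-\jmath_{m,\mu}(Z)|\le C\big(n^{1-s}\log^3n+|v|^2\big)\qquad\text{for }\mu\in[\lambda/2,3\lambda/2].$$

*Proof.* We use infinite random codebooks with lengths close to the logarithm of the index, as in [9], [22]. Let $\mathcal G$ be the set of multiples of $1/n$ in $[\lambda/2,2\lambda]$. For each $\mu\in\mathcal G$, draw words $W_1,W_2,\dots$ independently from the distribution that is optimal in (3) for $q=\mu|\cdot|^2+\chi$. Give $W_i$ the length
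$$(1+1/n)\log i+\log\big((n+1)|\mathcal G|\big).$$
Kraft's inequality holds because $\sum_ii^{-1-1/n}\le n+1$. The minimum defining $T$ is attained because the lengths tend to infinity.

Fix $\mu\in\mathcal G$ and $Z=z$. Let $q_i$ be the value of $q$ at the error of $W_i$, and let $\jmath$ be the minimizing function for $q$. Then
$$\mathbb P\big[\min_i(\log i+q_i)>t\big]\le\exp\big(-\mathbb E\lfloor\exp(t-q_1)\rfloor\big)\le\exp\big(1-\exp(t-\jmath(z-v))\big).$$
So the mean of this minimum is at most $\jmath(z-v)+1$. By Lemma 1(b), its average over $Z$ is at most $F(q)+K_0|v|^2+1$. By Lemma 1(d), $F(q)\le\Phi_m(\mu)+c_m(\log n)^3/2\mu$. Since $\Phi_m(\mu)\le Cn$, we obtain
$$\mathbb ET(\mu)\le\Phi_m(\mu)+C\big(n^{1-s}\log^3n+|v|^2\big).$$
This extends to $\mu\notin\mathcal G$ by rounding $\mu$ up, using (8) and the monotonicity of $T$.

Finally, (9) applied to the words $w+v$ gives $\mathbb E\exp(\jmath_{m,\mu}(Z)-T(\mu))\le1$. The claim follows from (6). ∎

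For $0<\eta\le\lambda/10$, let $\mathcal K=[\lambda-\eta,\lambda+\eta]$ and
$$G_N(S)=\max_{\mu\in\mathcal K}\{N\Phi(\mu)+\mu S\}.$$
This is the cost we assign to $N$ remaining symbols when $S$ is the distortion spent minus the total budget. Note that $G_0(S)=\lambda S+\eta|S|$. The next lemma is the main step.

**Lemma 6 (Steering).** *Let $13m\le N\le n$, or let $m=N\le12$. For all $S$ and $v$, the encoder can choose a word so that*
$$\mathbb E\big[L+G_{N-m}(S+\rho)\big]\le G_N(S)+C\eta^\gamma\sqrt m+C\big(n^{(1-\gamma)/2}+|v|^2\big)\log n,$$
*where $C$ does not depend on $\eta$, $S$ or $v$.*

*Proof.* Since $1-s=\frac12-3\gamma$, the bound in Lemma 5 is at most $C(n^{(1-\gamma)/2}+|v|^2)$.

If $m=N\le12$, choose the word attaining $T(\lambda+\eta)$. Then $L+G_0(S+\rho)\le T(\lambda+\eta)+G_N(S)$, and Lemma 5 gives the claim.

Otherwise, let $\mu$ attain $G_N(S)$. There is a supergradient $b$ of $\Phi$ at $\mu$ such that $t(Nb+S)\le0$ whenever $\mu+t\in\mathcal K$. Define
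$$\phi(t)=\Phi(\mu)+tb-\Phi(\mu+t),\qquad u=\rho-mb.$$
The function $\phi$ is convex. By (8), $0\le\phi(t)\le|t|/\lambda$ for $|t|\le4\eta$. Substituting in the definition of $G$ gives
$$L+G_{N-m}(S+\rho)\le G_N(S)-m\Phi(\mu)+L+\mu\rho+\max_{|t|\le2\eta}\{tu-12m\phi(t)\}.\tag{16}$$

Let $\mathcal H=\{\pm4\eta2^{-i}:0\le i\le\lceil\log_2n\rceil+1\}$ and
$$\xi=1+\max_{h\in\mathcal H}\big|T(\mu+h)-T(\mu)-m\big(\Phi(\mu+h)-\Phi(\mu)\big)\big|.$$
Bound the maximum by the sum. Lemma 5, (11) and (13) then give
$$\mathbb E\xi\le C\eta^\gamma\sqrt m+C\big(n^{(1-\gamma)/2}+|v|^2\big)\log n.\tag{17}$$

Among the $h\in\mathcal H$ with $|h|\le2\eta$ and $m\phi(2h)\le\xi$, take one of largest modulus. The smallest elements of $\mathcal H$ qualify, so such an $h$ exists. Choose the word attaining $T(\mu+h)$. Evaluating this word at the slopes $\mu$ and $\mu+2h$ gives
$$T(\mu+2h)-T(\mu+h)\le h\rho\le T(\mu+h)-T(\mu).$$
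By the definition of $\xi$, it follows that
$$-3\xi\le hu\le\xi,\qquad L+\mu\rho=T(\mu+h)-h\rho\le T(\mu)+4\xi.$$

It remains to bound the maximum in (16). If $|t|\le4|h|$, then $tu\le12\xi$. If $4|h|<|t|\le2\eta$, then both $2h$ and $-2h$ were rejected, so $m\phi(\pm4h)>\xi$. Convexity then gives
$$12m\phi(t)\ge3\xi|t|/|h|\ge tu.$$
The right side of (16) is therefore at most $G_N(S)+T(\mu)-m\Phi(\mu)+16\xi$. Take expectations and use Lemma 5, (11) and (17). ∎

*Proof of the achievability part of Theorem 1.* A *run* encodes a segment of length $N\le n$, starting from a given value of $S$. It repeatedly applies Lemma 6 to the first $\lfloor N'/13\rfloor$ of the $N'$ symbols that remain. When at most 12 remain, they form the last block. Different blocks use independent codebooks.

A run has $O(\log n)$ blocks, and $\sum_j\sqrt{m_j}\le C\sqrt N$. Applying Lemma 6 conditionally on the past and summing gives
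$$\mathbb E\Big[\sum_jL_j+G_0\Big(S+\sum_j\rho_j\Big)\Big]\le G_N(S)+C\eta^\gamma\sqrt N+o(\sqrt n)+C\log n\sum_j\mathbb E|v^{(j)}|^2.\tag{18}$$
All these expectations are finite, by induction on $j$. By (15), the shift terms accumulated up to any block are at most the accumulated expected penalties once $n$ is large. We may therefore drop the shift terms if we replace each $L_j$ by the length $\ell_j$.

Fix $\delta\in(0,1)$ and $\eta$. We use two runs, of lengths $n_1=n-n_2$ and $n_2=\lceil n^{3/4}\rceil$.

*First run.* Start from $S=\delta\sqrt n-n_1d$, and let $S_1$ be the final value. We have $G_{n_1}(S)\le n_1\mathbb R(d)+(\lambda+\eta)\delta\sqrt n$. By (9) and (11),
$$\mathbb E\sum_j(\ell_j+\lambda\rho_j)\ge n_1\Phi(\lambda)-o(\sqrt n).$$
Comparing with (18) gives $\eta\,\mathbb E|S_1|\le C\sqrt n$.

*Second run.* Let $\phi_*(t)=\mathbb R(d)-\Phi(\lambda+t)+(\lambda+t)d$. This function is convex, and regularity of $d$ makes it positive for $t\ne0$. Put $\kappa=\min\{\phi_*(\eta),\phi_*(-\eta)\}/\eta>0$.

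Start from $S=S_1-n_2d$. Use the half-width $\eta'=\lambda/10$ if $|S_1|\le\kappa n_2$, and $\eta'=\eta$ otherwise. The first case has probability tending to one. Since $\phi_*(t)\ge\kappa|t|$ for $|t|\ge\eta$, in both cases
$$G_{n_2}(S)=n_2\mathbb R(d)+\lambda S_1+\max_{|t|\le\eta'}\{tS_1-n_2\phi_*(t)\}\le n_2\mathbb R(d)+\lambda S_1+\eta|S_1|.$$
The last two terms are the terminal cost of the first run, so the two instances of (18) telescope.

*Combining the runs.* Let $\ell$ be the total length and $e$ the whole error vector. The final value of $S$ is $S_2=|e|^2-nd+\delta\sqrt n$. With $U=\ell+\lambda|e|^2-\jmath_{n,\lambda}(Z)$, we obtain
$$\mathbb EU+\mathbb E\big[\eta'|S_2|\big]\le C\eta^\gamma\sqrt n+o(\sqrt n).$$
The concatenated words satisfy Kraft's inequality. By (9) and (6), we may therefore replace $\mathbb EU$ by $\mathbb E|U|$.

Now let $\eta$ tend to zero sufficiently slowly with $n$. Then $U/\sqrt n$ and $S_2/\sqrt n$ tend to zero in probability. Hence $\mathbb P[|e|^2>nd]\to0$, and
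$$\ell=\jmath_{n,\lambda}(Z)-\lambda nd+\lambda\delta\sqrt n+o_{\mathbb P}(\sqrt n).$$
Set
$$\log M=n\mathbb R(d)+\sqrt{n\mathbb V(d)}\,Q^{-1}(\epsilon)+(\lambda+1)\delta\sqrt n,$$
and keep the words of total length at most $\log M$. There are at most $M$ of them. By Lemma 3, the excess-distortion probability, averaged over the codebooks, is below $\epsilon$ for large $n$. Some realization is therefore an $(n,M,d,\epsilon)$ code. Letting $\delta\to0$ proves (5). ∎

## VI. Conclusion

The operational and informational dispersions agree for autoregressive sources with regular innovations, whether or not they are Gaussian or stable. The critical exponent in the memory condition is $1/2$. Instability adds a constant to the rate and leaves the dispersion unchanged. It remains open whether the remainder in (5) is $O(\log n/n)$, and whether the RDF can have corners when $s<1$.

## Appendix A: Proof of Lemma 1

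By (ii), a product of Cauchy laws makes $\mathbb EJ_W(Z)$ finite. By Fatou's lemma, this functional is lower semicontinuous on the vaguely compact set of subprobability measures, so it has a minimizer there. The minimizer has mass one, since otherwise normalizing it would lower the value. Strict convexity of $-\log$ and continuity make $\jmath$ unique.

(a) This is Csiszár's condition [18]. Mix the minimizer with a point mass at $w$ of weight $t$. Optimality gives
$$\mathbb E\log\big(1+t(\exp(\jmath-q)-1)\big)\le0.$$
Divide by $t$ and let $t\downarrow0$, using monotone convergence. The second assertion follows by integrating over $w$.

(b) The function $\jmath(\cdot-v)$ equals $J_W$ for a translate of the minimizer. Apply (a) to it and change variables. Writing $p(z)=\prod_ip(z_i)$, we get
$$\mathbb E\Big[\exp\big(\jmath(Z+v)-\jmath(Z)\big)\frac{p(Z+v)}{p(Z)}\Big]\le1.\tag{19}$$
Jensen's inequality and (i) give (b).

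(c) Let $D_i$ be the change in $\jmath(Z)$ when $Z_i$ is replaced by an independent copy $Z_i'$. Take $v=u\mathbf 1_i$ in (19), and integrate over $u$ against the Cauchy density $p_0$. This gives
$$\mathbb E\big[\exp(D_i)\,p_0(Z_i'-Z_i)/p(Z_i)\big]\le1.$$
The density $p$ is bounded, because $\int|p'|<\infty$. Hence
$$D_i\le C+\log\big(1+(Z_i'-Z_i)^2\big)+U_i,\qquad\text{where }\mathbb E\exp(U_i)\le1.$$
Since $D_i$ is symmetric, (ii) gives $\|D_i\|_4\le C$.

The martingale differences of $\jmath(Z)$ are $-\mathbb E[D_i\mid Z_1,\dots,Z_i]$. Burkholder's inequality [23] states that martingale differences $M_i$ satisfy $\|\sum_iM_i\|_4^2\le C\sum_i\|M_i\|_4^2$. This gives (c).

(d) The left side of (a) is at most one, and its average under the optimal law of $W$ is one. It therefore equals one for almost every $w$. So the conditional density of $Z$ given $W=w$ is $p(z)\exp(\jmath(z)-\lambda|e|^2)$. Now apply (a) at $w+\mathsf A_nu/2\lambda$. ∎

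## Appendix B: Proofs of Lemmas 2 and 3

*Proof of Lemma 2.* We have
$$e'=\mathsf A_m^{-1}(Z'-w'),\qquad e''=\mathsf A_{n-m}^{-1}(Z''-w''-\mathsf He'),$$
where $\mathsf H$ consists of the first $n-m$ rows of $\mathsf H_m$. Condition on $Z'$ and apply Lemma 1(a) to the second block. Then apply it to the first block. This proves (10).

Put $\Delta=\jmath_{n,\lambda}(Z)-\jmath_{m,\lambda}(Z')-\jmath_{n-m,\lambda}(Z'')$. Integrating (10) against the optimal law of $W$ gives
$$\mathbb E\exp(-\Delta)\le1,\tag{20}$$
so $\mathbb E\Delta\ge0$. This is a pointwise version of Gray's lower bound [3].

For the upper bound, let $P_W$ be the product of the optimal laws of the two blocks. Let $e'$ now be the error of the optimal pair on the first block. By Jensen's inequality,
$$J_W(z)\le\jmath_{m,\lambda}(z')+\mathbb E\big[\jmath_{n-m,\lambda}(z''-\mathsf He')\mid Z'=z'\big].$$
Since $e'$ is independent of $Z''$, parts (b) and (d) of Lemma 1 give $\mathbb E\Delta\le K_0\mathbb E|\mathsf He'|^2\le K_0c_m/2\lambda$.

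Superadditivity gives $\Phi=\lim_n\Phi_n/n=\sup_n\Phi_n/n$. Repeated doubling gives
$$n\Phi(\lambda)-\Phi_n(\lambda)\le\sum_{i\ge0}2^{-i-1}K_0c_{2^in}/2\lambda,$$
which proves (11). ∎

*Proof of Lemma 3.* By (20), (6) and Lemma 2, $\|\bar\Delta\|_1\le Cn^{1-s}$. By Lemma 1(c), $\|\bar\Delta\|_4\le C\sqrt n$. Thus (7) gives
$$\|\bar\Delta\|_2\le Cn^{1/2-\gamma}.$$

Fix $m\le n$, let $k=\lfloor n/m\rfloor$, and let $Z^{(1)},\dots,Z^{(k)}$ be the consecutive blocks of length $m$. First cut off the last $n-km$ symbols. Then bisect the collection of $k$ blocks repeatedly.

At depth $i$, where $2^i<k$, there are at most $2^i$ pieces, each of length at most $2n2^{-i}$. Their defects $\bar\Delta$ are independent and centered, so their sum has $L^2$ norm at most $Cn^{1/2-\gamma}2^{i\gamma}$. Summing over $i$ gives
$$\Big\|\bar\jmath_{n,\lambda}(Z)-\sum_{j\le k}\bar\jmath_{m,\lambda}(Z^{(j)})\Big\|_2\le C\big(\sqrt n\,m^{-\gamma}+\sqrt m\big).\tag{21}$$
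Dividing by $\sqrt n$ shows that $\sqrt{\nu_n}$ is a Cauchy sequence and proves (12). The limit law follows from the classical central limit theorem at fixed $m$, on letting $m\to\infty$.

For (13), Lemma 1(c) lets us assume $0<h=\mu-\lambda\le1$. Take $m=\min\{\lfloor1/h\rfloor,\lfloor\sqrt n\rfloor\}$ and $U=\jmath_{m,\mu}-\jmath_{m,\lambda}$.

For a fixed $P_W$, the function $J_W$ increases with the slope, so Lemma 1(a) gives $\mathbb E\exp(-U)\le1$. By (8), $\mathbb EU\le Cmh$. Hence $\|U\|_1\le C\sqrt{mh}$ by (6), and $\|\bar U\|_2\le C\sqrt m\,h^{1/6}$ by (7). Add the $k$ independent blocks and use (21) at both slopes. Since $\gamma\le1/6$, this proves (13). ∎

## Appendix C: Proof of Theorem 2

We use three facts about the Hardy space $H^2$ [24].

1. $A=\Theta\tilde A$, where $|\Theta|\le1$ in the unit disc.
2. The polynomial multiples of $\tilde A$ are dense in $H^2$ (Beurling).
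3. The Taylor coefficients $b_k$ of $1/\tilde A$ satisfy $\sum_kb_k^2=\frac1{2\pi}\int d\omega/g$, with both sides possibly infinite (Smirnov).

Multiplication by $\Theta$ is a causal contraction, so $\sum_{k<m}a_k^2\le\sum_{k<m}\tilde a_k^2$ for every $m$. The full sums are equal. Hence $\tilde A$ also satisfies (iii).

We view (3) as Gaussian deconvolution, as in [25]. We have
$$\exp(-J_W(z))=(\pi/\lambda)^{n/2}a_0^n\,f(z),\tag{22}$$
where $f$ is the density of $W$ plus independent $\mathcal N(0,\mathsf A_n\mathsf A_n^\top/2\lambda)$ noise. Let $f_A$ be the optimal such mixture.

The Toeplitz matrix of $g$ is
$$\mathsf T_n=\mathsf A_n\mathsf A_n^\top+\Gamma\Gamma^\top,\qquad\Gamma=(a_{i+j-1})_{i\le n,\,j\ge1},$$
and $\operatorname{tr}\Gamma\Gamma^\top=c_n$. Let $f_T$ be the optimal mixture for the noise covariance $\mathsf T_n/2\lambda$. It exists by Lemma 1 and depends on the filter only through $g$.

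The density $f_T$ is also an admissible mixture for $A$, so $\mathbb E[f_T(Z)/f_A(Z)]\le1$. Conversely, $f_A*\mathcal N(0,\Gamma\Gamma^\top/2\lambda)$ is admissible for $\mathsf T_n$. Jensen's inequality and Lemma 1(b) therefore give
$$\mathbb E\log\frac{f_A(Z)}{f_T(Z)}\le\frac{K_0c_n}{2\lambda}.$$
By (6), $\|\log(f_A/f_T)(Z)\|_1\le Cn^{1-s}$. The same holds for $\tilde A$, so (22) yields
$$\|\jmath_{n,\lambda}(Z)-\tilde\jmath_{n,\lambda}(Z)-nR_{\min}\|_1\le Cn^{1-s}.$$
Hence $\Phi=\tilde\Phi+R_{\min}$. By (7) and Lemma 1(c), $\nu=\tilde\nu$. These give the two identities of the theorem.

Finally, each sample of the minimum-phase source has variance at most $\sigma^2\sum_kb_k^2=d_{\rm flat}$. So $\tilde{\mathbb R}(d)=0$ for $d\ge d_{\rm flat}$. ∎

## Appendix D: Proof of Lemma 4

Since $\Phi=\tilde\Phi+R_{\min}$, we may assume that $A$ is outer. Let $(X,Y)$ be the optimal pair at slope $\lambda$, and put $\hat Y=\mathbb E[Y\mid X]$.

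**Lemma 7.** *Let $d'<d_{\rm flat}$. There are $m\in\mathbb N$ and $\epsilon_0>0$, independent of $n$ and $\lambda$, with the following property. If $m<i\le n-m$ and $\lambda^2\mathbb E(Y_k-\hat Y_k)^2\le\epsilon_0$ for all $|k-i|\le m$, then $\mathbb Ee_i^2\ge d'$.*

*Proof.* Consider continuous, compactly supported $f$ with $\mathbb Ef(Z_1)=0$ and $\mathbb Ef(Z_1)^2=1$, and put $\beta=\mathbb E[Z_1f(Z_1)]$. Truncating the identity function shows that $\sup_f\beta^2=\sigma^2$. Fix $f$ and $k_0$ with $\beta^2\sum_{k\le k_0}b_k^2>d'$.

Let $\tau(z)=p(z)^{-1}\int_{-\infty}^zfp$. This function is bounded and compactly supported, and
$$\tau'+\tau\psi=f,\qquad\mathbb E\tau(Z_1)=-\beta.$$

Fix an index $j$ and a vector $v$. Multiply the joint density of $(X,Y)$ with respect to $dx\,P_{Y^*}(dy)$ by $e_i\tau(z_j)$, and differentiate in $x$ along $v$. The product and its derivative are integrable by (i) and Lemma 1(d), so the derivative integrates to zero. The kernel has logarithmic derivative $2\lambda\langle v,Y-\hat Y\rangle$. Writing $\mathsf A_nv=\mathbf 1_j+t$, we obtain
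$$\mathbb E\Big[e_i\Big\{f(Z_j)+t_j\tau'(Z_j)+\tau(Z_j)\sum_lt_l\psi(Z_l)+2\lambda\tau(Z_j)\langle v,Y-\hat Y\rangle\Big\}\Big]=\beta v_i.$$
The variables $\psi(Z_l)$ are independent and centered. Hence
$$\big|\mathbb E[e_if(Z_j)]-\beta v_i\big|\le C_f\|e_i\|_2\big(|t|+\lambda\|\langle v,Y-\hat Y\rangle\|_2\big).\tag{23}$$

By Beurling's theorem, there is a real polynomial $P$ with $\|AP-1\|_{H^2}$ as small as we like. Its coefficients of index at most $k_0$ are then as close as we like to $b_0,\dots,b_{k_0}$. Put $m=k_0+\deg P$. For $0\le k\le k_0$, take $j=i-k$, and let $v$ be the coefficient sequence of $P$ placed at positions $j,j+1,\dots$. Then $|t|\le\|AP-1\|_{H^2}$.

Suppose $\mathbb Ee_i^2<d'$. Choosing first $P$ and then $\epsilon_0$ makes each $\mathbb E[e_if(Z_{i-k})]$ arbitrarily close to $\beta b_k$, by (23). The variables $f(Z_{i-k})$ are orthonormal, so Bessel's inequality gives $\mathbb Ee_i^2>d'$. This is a contradiction. ∎

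*Existence of maximizers.* Fix $d<d'<d_{\rm flat}$. By Lemma 1(d),
$$\lambda^2\mathbb E(Y_k-\hat Y_k)^2\le\lambda^2\mathbb Ee_k^2\le\lambda/2.$$
So for $\lambda\le2\epsilon_0$, Lemma 7 gives $\mathbb E|e|^2\ge(n-2m)d'$. By (8), $\Phi(\lambda)-\lambda d$ is strictly increasing near zero and strictly decreasing for large $\lambda$. This proves the first assertion of Lemma 4.

*Uniqueness when $s=1$.* Suppose that $\Phi$ is affine with slope $d$ on $[\lambda-h,\lambda+h]$, where $0<h<\lambda$. Take $n=4^N$. Let $Y$ and $Y'$ be conditionally independent outputs of the optimal kernel given $X$, with errors $e$ and $e'$.

*Step 1: the two distortions stay close.* Split $Z$ after $k$ symbols, put $\rho_k=\sum_{i\le k}e_i^2$, and define
$$U_\pm=\jmath_{n,\lambda}(Z)-\jmath_{k,\lambda\pm h}(Z')-\jmath_{n-k,\lambda}(Z'')\pm h\rho_k,$$
with $\jmath_{0,\lambda}=0$. Integrating (10) against the optimal law of $W$ gives $\mathbb E\exp(-U_\pm)\le1$. By (11) with $s=1$,
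$$\mathbb EU_\pm=\pm h(\mathbb E\rho_k-kd)+O(1).$$
Both means are nonnegative, so
$$\mathbb E\rho_k=kd+O(1)\quad\text{uniformly in }k\le n.\tag{24}$$
By (6), $\mathbb E|U_+|\le C$. Subtracting the same variable formed with $Y'$ gives
$$\mathbb E|B_k|\le C,\qquad B_k=\sum_{i\le k}(e_i^2-e_i'^2).$$

*Step 2: a smoothed difference vanishes.* For an interval $I$, let $B_I$ be the average of $B_k$ over $k\in I$. Put $\varphi(t)=\sqrt{1+t^2}$. The average of $\mathbb E\varphi(B_I)$ over the dyadic intervals of length $2^j$ is bounded and nonincreasing in $j$. Hence some dyadic interval $I$, with halves $I^-$ and $I^+$ of length at least $2^N$, satisfies
$$\mathbb E\big[\tfrac12\varphi(B_{I^-})+\tfrac12\varphi(B_{I^+})-\varphi(B_I)\big]\le C/N.$$
The variables $B_{I^\pm}$ are bounded in $L^1$, and $\varphi$ is strictly convex. Therefore, as $N\to\infty$,
$$\Xi\triangleq B_{I^+}-B_{I^-}=\sum_i\theta_i(e_i^2-e_i'^2)\to0\quad\text{in probability}.$$
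The weights $\theta_i$ form a tent on $I$, and they are at least $1/2$ on its middle half $I^\circ$.

*Step 3: the two reproductions agree.* Let $P$ be the law of $(X,Y,Y')$, and let $P_k$ be the law of $(X-\mathbf 1_k,Y,Y')$. In $D(P\|P_k)$, the source density contributes at most $K_0\sum_ja_j^2$. Each of the two kernels contributes
$$\mathbb E\big[\jmath_{n,\lambda}(Z)-\jmath_{n,\lambda}(Z+\mathsf A_n\mathbf 1_k)\big]+\lambda\mathbb E[2e_k+1]\le\lambda,$$
by optimality of $\jmath_{n,\lambda}$ and $\mathbb Ee_k=0$. Thus $D(P\|P_k)\le C$, and every event $\mathcal E$ satisfies
$$P(\mathcal E)\le\frac{C+\log2}{\log(1/P_k(\mathcal E))}.$$
Apply this to $\mathcal E=\{|\Xi(x+\mathbf 1_k,y,y')|>t\}$, for which $P_k(\mathcal E)=\mathbb P[|\Xi|>t]\to0$. It follows that
$$\Xi(X+\mathbf 1_k,Y,Y')=\Xi+2\theta_k(e_k-e_k')\to0$$
in probability, uniformly in $k$.

Hence $e_k-e_k'\to0$ in probability, uniformly over $k\in I^\circ$. The fourth moments are bounded by Lemma 1(d), so
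$$\max_{k\in I^\circ}\mathbb E(Y_k-\hat Y_k)^2=\tfrac12\max_{k\in I^\circ}\mathbb E(e_k-e_k')^2\to0.$$
Lemma 7 now gives $\sum_{i\in I^\circ}\mathbb Ee_i^2\ge(|I^\circ|-2m)d'$ for large $N$. Since $d'>d$ and $|I^\circ|\to\infty$, this contradicts (24). ∎

## Appendix E: Proof of Corollary 1

The entropy $h(Z_1)$ is finite, by (ii) and the boundedness of $p$.

(a) By (22), $\Phi(\lambda)\ge h(Z_1)-\frac12\log(\pi/\lambda)$. So the concave function $\Phi$ is unbounded and strictly increasing, and the maximizer in (14) tends to infinity as $d\to0$.

Fix a blocklength $m$, and put $U=\log(p(Z)/f_A(Z))$. Then $\mathbb E\exp(-U)=1$. Taking $W$ distributed as $Z$, and using Jensen's inequality and (i), gives
$$\mathbb EU\le K_0\operatorname{tr}(\mathsf A_m\mathsf A_m^\top)/2\lambda.$$
By (6), $U\to0$ in $L^1$ as $\lambda\to\infty$. With Lemma 1(c), this gives $\nu_m(\lambda)\to\operatorname{Var}[\log p(Z_1)]$. Now let $m\to\infty$, using the uniformity in (12).

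(b) If $2\lambda\sigma_0^2\ge\sup g$, then $\mathsf A_n\mathsf A_n^\top/2\lambda\preceq\sigma_0^2\mathsf I$. The density of $Z$ is then itself an admissible mixture, and hence it is the optimal one. So
$$\jmath_{n,\lambda}(Z)=-\log p(Z)-\tfrac n2\log(\pi/\lambda),$$
and the maximizer in (14) is $1/2d$.

(c) Work at a slope $\mu<\lambda$. Since $\mathbb E[e\mid Y]=0$,
$$\mathbb E\langle Z,\nabla\jmath_{n,\mu}(Z)\rangle=2\mu\mathbb E\langle X,e\rangle=2\mu\mathbb E|e|^2.$$
Integration by parts shows that the left side equals
$$-\mathbb E\Big[\bar\jmath_{n,\mu}(Z)\sum_i(1+Z_i\psi(Z_i))\Big]\le n\sqrt{\nu_n(\mu)I_0}.$$
By (8) and the optimality of $\lambda$ in (14), $\liminf_n\mathbb E|e|^2/n\ge d$. Thus $\nu(\mu)\ge4\mu^2d^2/I_0$. Let $\mu\uparrow\lambda=-\mathbb R'(d)$. ∎

## Appendix F: Proof of Theorem 3

Choose $\kappa\in(s/2,1/4)$. Let $N_{i+1}=N_i^3$ and $\beta_i=N_i^{-\kappa}$, with $N_1$ so large that $\sum_i\beta_i\le0.01$. Define
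$$A(\zeta)=1+\zeta/2+\sum_i\beta_i\zeta^{N_i}.$$
Then $\sum_kk^sa_k^2<\infty$. Let $A^{(i)}$ be the filter that retains $\beta_1,\dots,\beta_i$, and let $\mathbb R^{(i)}$ be its RDF. All these filters have modulus in $[0.49,1.51]$ on the closed unit disc, and $d_{\rm flat}\ge5/4$.

For $d\in(1,5/4)$, the water level lies in $[1,0.49^{-2}]$. Reverse water-filling [3] therefore gives
$$\mathbb R(d)=\max_{1/9\le\lambda\le1/2}\Big\{\frac1{2\pi}\int_{-\pi}^{\pi}\varphi_\lambda(A(\mathrm e^{\mathrm i\omega}))\,d\omega-\lambda d\Big\},$$
and likewise for $A^{(i)}$. Here
$$\varphi_\lambda(\zeta)=\begin{cases}\lambda|\zeta|^{-2},&|\zeta|^2\ge2\lambda,\\ \frac12\log(2\mathrm e\lambda|\zeta|^{-2}),&|\zeta|^2<2\lambda.\end{cases}$$
This is a convex function of $\log|\zeta|$, and so it is subharmonic away from zero. For $|\zeta|>1$, its Laplacian is $4\lambda|\zeta|^{-4}$.

On the arc $|\omega|\le\pi/3$, all the filters have modulus at least $1.3$. Adding to $A^{(i-1)}$ a term of modulus $\beta_i$ with an independent uniform phase therefore raises the integral by at least $c\beta_i^2$, for a constant $c>0$.

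Replacing that phase by $N_i\omega$ changes the integral by $O(N_{i-1}/N_i)$. Adding the later terms changes it by $O(\beta_{i+1})$. Both changes are $o(\beta_i^2)$, so for large $i$,
$$\mathbb R(d)\ge\mathbb R^{(i-1)}(d)+\tfrac c2N_i^{-2\kappa}.$$
At $n=N_i$, the filters $A$ and $A^{(i-1)}$ have the same matrix $\mathsf A_n$. Applying Lemma 2 to $A^{(i-1)}$ gives
$$\mathbb R_n(d)\le\mathbb R^{(i-1)}(d)\le\mathbb R(d)-\tfrac c2n^{-2\kappa}.$$

The covariance eigenvalues of $X$ lie in a fixed compact subset of $(0,\infty)$. Consider the water-filling test channel at distortion $d-C/\sqrt n$. Its information density $\imath$ and its total distortion are sums of $n$ independent terms with bounded variances. Shannon's random coding bound [1], [11] gives a code with $M$ words whose excess-distortion probability is at most
$$\mathbb P[|X-Y|^2>nd]+\mathbb P[\imath>\log M-\log n]+\exp(-n).$$
Chebyshev's inequality then yields $R(n,d,\epsilon)\le\mathbb R_n(d)+O(1/\sqrt n)$. Since $2\kappa<1/2$, the theorem follows along $n=N_i$. ∎
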